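\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sect}[1]{\vspace{0.9cm}\noindent{\LARGE\bf #1}\par\bigskip\noindent}
\newcommand{\stat}[2]{\par\medskip\noindent{\bf #1} {\it #2}\par\medskip}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\LARGE\bf Convex Multiple Tiles without Periodic}
\medskip
\centerline{\LARGE\bf Tilings of Any Multiplicity}

\bigskip\medskip
\centerline{\begin{minipage}{12cm}
{\bf Abstract.} This paper shows that a convex body whose congruent copies form a multiple tiling need not form a periodic one. {\it In $\E^3$ there is a zonotope with $26$ facets which forms a $24$-fold tiling but no periodic tiling of any multiplicity, although all isometries are allowed. In $\E^2$ there is a decagon which forms a $28$-fold tiling by translations and rotations, but no periodic tiling of any multiplicity by such motions.}
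\end{minipage}}

\vspace{1cm}
\centerline{\Large\bf Contents}
\medskip\noindent
1. Introduction\\
2. Basic known results\\
3. Definitions and lemmas\\
4. Two zonotopes and their multiple tilings\\
5. The periods of tilings by the decagon\\
6. Projections of periodic tilings in $\E^3$\\
7. Proofs of Theorems 1.1 and 1.2\\
References

\sect{1. Introduction}
Let $K$ be a convex body in $\E^n$ and let $k$ be a positive integer. A family $\mathcal T$ of congruent copies of $K$, with repetitions permitted, is a {\it $k$-fold congruent tiling} if every point lies in at least $k$ members and in the interiors of at most $k$ members. The tiling is {\it direct} if every member is obtained from $K$ by an orientation-preserving isometry, and {\it translative} if every member is a translate of $K$. It is {\it periodic} if it is invariant under the translations of an $n$-dimensional lattice.

In his 18th problem, Hilbert \cite{hilbert} asked whether a polyhedron can tile space without being a fundamental region of a group of motions. Reinhardt \cite{reinhardt} found such a polyhedron in 1928, and Kershner \cite{kershner} found convex pentagons of this kind in 1968. The stronger demand that a tile admit no periodic tiling at all has been met by non-convex shapes. Examples are the planar tile of Smith, Myers, Kaplan and Goodman-Strauss \cite{hat}, the translative tiles of Greenfeld and Tao \cite{gt} in high dimensions, and the three-dimensional translative tile announced in \cite{openai}.

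Convex tiles are much more constrained. By Venkov \cite{venkov} and McMullen \cite{mcmullen}, a convex translative tile is a lattice tile. By Rao's computer-assisted classification \cite{rao}, a convex polygon that tiles the plane also tiles it periodically. In $\E^3$, the convex biprism of Schmitt, Conway and Danzer \cite{danzer} tiles only non-periodically, but this holds only when its mirror image is forbidden.

Multiple translative tilings in low dimensions show the same tendency. Gravin, Robins and Shiryaev \cite{grs} asked whether every convex multiple translative tile is a multiple lattice tile, possibly of another multiplicity. Starting from a theorem of Kolountzakis \cite{kolo}, Liu \cite{liu} and Yang \cite{yang} proved this in the plane. Together with the work of Gravin, Kolountzakis, Robins and Shiryaev \cite{gkrs}, Liu's results give the same answer in $\E^3$ for all polytopes other than two-flat zonotopes. Han, Sriamorn, Yang and Zong \cite{hsyz} determined the fivefold translative tiles in $\E^3$, and all of them are fivefold lattice tiles.

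Much less is known about multiple congruent tilings (see Zong's survey \cite{zong}). For these, the questions of Hilbert and of Gravin, Robins and Shiryaev lead to the following problem: {\it If congruent copies of a convex body form a multiple tiling, must they form a periodic multiple tiling, possibly of a different multiplicity?} This paper gives a negative answer.

\stat{Theorem 1.1.}{There is a zonotope $Z$ in $\E^3$ with $26$ facets which forms a $24$-fold congruent tiling, but forms no periodic $k$-fold congruent tiling for any positive integer $k$.}

\stat{Theorem 1.2.}{There is a centrally symmetric convex decagon $D$ which forms a direct $28$-fold congruent tiling of $\E^2$, but forms no periodic direct $k$-fold congruent tiling for any positive integer $k$.}

\hd{Remark 1.1.} Reflections are allowed in Theorem 1.1. We know of no earlier convex body in $\E^3$ which tiles, with some multiplicity, and has no periodic tiling under the full isometry group.

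\hd{Remark 1.2.} The projection step follows \cite{hsyz}, where the tiles around an edge are arranged in dihedral adjacent wheels and the tile is then projected along that edge. Wheels in the plane are due to Yang and Zong \cite{yz}. We write the cancellation at ridges as a signed identity, as in \cite{grs,gkrs}, and apply it to tiles in arbitrary orientations. The outcome is a congruent form of Bolle's alternative \cite{bolle} for lattice tilings.

Three further ideas are borrowed. Separating edges by rationally independent lengths goes back to Dehn \cite{dehn}. Fitting incommensurable lattices together along a common corrugation is the principle of the biprism \cite{danzer}. The obstruction given by an irrational width appears in Liu's criterion \cite{liu}.

\hd{Remark 1.3.} The theorems exclude a full lattice of periods, not a single period, and they do not settle the case $k=1$ in $\E^3$. In Theorem 1.2 the word ``direct'' cannot be dropped for our decagon (Remark 4.1). The planar problem with reflections remains open.

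\sect{2. Basic known results}
A {\it zonotope} is a sum of segments $[0,g]$, where the {\it generators} $g$ are pairwise non-parallel. Its opposite facets are translates of each other, and so are the opposite faces of each facet.

Let $Q$ be a polygon with generators $\gamma_1,\dots,\gamma_m$, whose arguments increase within a half-turn. The two sides parallel to $\gamma_i$ differ by the vector
\begin{equation}\tag{2.1}
t_i=\sum_{l>i}\gamma_l-\sum_{l<i}\gamma_l .
\end{equation}

Now let $h$ be a generator of a three-dimensional zonotope $P$, and let $\pi$ be the orthogonal projection along $h$. The facets parallel to $h$ form a {\it belt} of $2m$ facets. In the $i$-th pair of them, let $\gamma_i$ be the vector between the two edges parallel to $h$. It is a signed sum of the other generators of that facet. With a suitable order and suitable signs, $\pi\gamma_1,\dots,\pi\gamma_m$ are the generators of the polygon $\pi P$, arranged as above. The two facets of the $i$-th pair then differ by the vector (2.1).

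\stat{Lemma 2.1 (Fedorov \cite{fedorov}).}{A hexagon with generators $h_1,h_2,h_3$, in this order, tiles the plane along the lattice generated by $h_1+h_2$ and $h_2+h_3$.}

For an abelian group $A$, we write $[x]$ for the element of the group ring $\Z[A]$ given by $x\in A$.

\stat{Lemma 2.2.}{If $A$ is a vector space over $\Q$, then $\Z[A]$ has no zero divisors.}

Indeed, $A$ can be totally ordered, and the leading terms of two elements multiply. The next statement is standard Kummer theory (see \cite[Chapter VI]{lang}).

\stat{Lemma 2.3.}{Let $\mathbb K$ be a subfield of $\R$ and let $p,p_1,\dots,p_r$ be positive elements of $\mathbb K$.
\begin{enumerate}
\item If no nonempty product of distinct $p_i$ is a square in $\mathbb K$, then the $2^r$ products of distinct $\sqrt{p_i}$ are linearly independent over $\mathbb K$.
\item If $\sqrt p\in\mathbb K(\sqrt{p_1},\dots,\sqrt{p_r})$, then $p$ times some (possibly empty) product of the $p_i$ is a square in $\mathbb K$.
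\end{enumerate}}

We use Lemma 2.3 when $\mathbb K$ is a field of rational functions in algebraically independent real numbers. Its conditions can then be checked by factoring polynomials.

\sect{3. Definitions and lemmas}
In this section $n=2$ or $3$, and $\mathcal T$ is a multiple congruent tiling of $\E^n$ by a zonotope. Such a tiling is locally finite. A {\it ridge} is a face of dimension $n-2$. For a face $F$, let $\mu_F$ be Lebesgue measure on $F$, which is a unit mass when $F$ is a point. For an additive group $\Lambda$ of vectors, $\Lambda_\Q$ is its span over $\Q$.

\hd{Definition 3.1.} Let $u,v$ be orthonormal vectors. A tile $T$ is {\it visible} from $(u,v)$ if it has a facet orthogonal to $u$, and this facet has a ridge orthogonal to $v$. This facet and the opposite one then contain four such ridges,
$$R_T,\qquad R_T+f_T,\qquad R_T+t_T,\qquad R_T+f_T+t_T .$$
Here $t_T$ carries one facet to the other, $f_T$ is orthogonal to $u$, and $u\cdot t_T>0$, $v\cdot f_T>0$.

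\medskip
In a dihedral adjacent wheel, each half-plane bounding one tile is matched by a half-plane bounding the next. The following lemma is a signed analogue of this fact.

\stat{Lemma 3.1.}{For every $(u,v)$ we have
\begin{equation}\tag{3.1}
\sum_{T\ {\rm visible}}\mu_{R_T}*(\delta_0-\delta_{f_T})*(\delta_0-\delta_{t_T})=0 .
\end{equation}}

\noindent{\bf Proof.} The sum of the indicator functions of the tiles is constant almost everywhere. Its derivative in the direction $u$ is therefore zero. This derivative is a locally finite combination of facet measures, and the measures of non-parallel facets are mutually singular. Hence
\begin{equation}\tag{3.2}
\sum_T\mu_{F_T}*(\delta_0-\delta_{t_T})=0 ,
\end{equation}
where $T$ runs over the tiles having a facet $F_T$ with outer normal $-u$, and $F_T+t_T$ is the opposite facet.

Differentiate (3.2) in the direction $v$. The result is a combination of ridge measures, and those of non-parallel ridges are again mutually singular. The part carried by the ridges orthogonal to $v$ is (3.1). \done

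\hd{Definition 3.2.} Let $\Gamma$ be an additive subgroup of a Euclidean plane $E$. A finite family of centrally symmetric polygons in $E$ is {\it balanced modulo $\Gamma$} if, for every $(u,v)$,
$$\sum_{T\ {\rm visible}}[R_T]\,(1-[f_T])\,(1-[t_T])=0\qquad\mbox{in }\Z[E/\Gamma].$$

\stat{Lemma 3.2.}{Suppose that $\mathcal T$ is invariant under a lattice $\Lambda$, and let $\mathcal T_0$ be a system of representatives of the tiles modulo $\Lambda$.
\begin{enumerate}
\item If $n=2$, then $\mathcal T_0$ is balanced modulo $\Lambda$.
\item Let $n=3$, let $h$ be a generator of a tile $P$, and let $\pi$ be the projection along $h$. Assume that $|h|$ is not a rational combination of the lengths of the other generators of $P$. Then the polygons $\pi T$, where $T\in\mathcal T_0$ has a translate of $[0,h]$ as an edge, are congruent to $\pi P$ and form a family balanced modulo $\pi\Lambda$.
\end{enumerate}}

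\noindent{\bf Proof.} The family $\mathcal T_0$ is finite, and (3.1) descends to an identity of finite measures on the torus $\E^n/\Lambda$. For $n=2$ this is the first assertion.

For $n=3$, take $u$ and $v$ orthogonal to $h$. Each ridge occurring in the identity lies in a single coset of $(\R h+\Lambda)/\Lambda$. Taking the total mass of every such coset, we obtain
$$\sum_{T\in\mathcal T_0\ {\rm visible}}|R_T|\,[\pi R_T]\,(1-[\pi f_T])\,(1-[\pi t_T])=0$$
in the real group algebra of $h^\perp/\pi\Lambda$, where $|R_T|$ is the length of the edge. Apply to the coefficients a $\Q$-linear map $\R\to\Q$ that sends $|h|$ to $1$ and the lengths of the other generators to $0$. Only the tiles described in the statement remain.

Each of these tiles is a translate of $\rho P$ for an orthogonal map $\rho$ with $\rho h=\pm h$. Its projection is therefore congruent to $\pi P$. Its facets parallel to $h$ project onto the sides of that polygon, so the remaining identity is the one in Definition 3.2. \done

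\stat{Lemma 3.3.}{Let $Q$ be a polygon with generators $\gamma_1,\dots,\gamma_m$ and vectors $t_i$ as in {\rm (2.1)}. Suppose that a finite family of congruent copies of $Q$ contains a translate of $Q$ and is balanced modulo $\Gamma$. Let $t_i^*$ be the mirror image of $t_i$ in the line $\R\gamma_i$, and let $S_i$ be the $\Q$-span of
$$t_i^*\qquad\mbox{and}\qquad \frac{|\gamma_l|}{|\gamma_i|}\,\gamma_i\quad(l\neq i).$$
Then, for every $i$, at least one of $\gamma_i$ and $t_i$ belongs to $\Gamma_\Q+S_i$. If all the copies are direct, $t_i^*$ can be omitted from the definition of $S_i$.}

\noindent{\bf Proof.} Take $v$ parallel to $\gamma_i$, and map the identity of Definition 3.2 into $\Z[A]$, where $A=E/(\Gamma_\Q+S_i)$. A visible copy $T$ has a side parallel to $\gamma_i$, which is the image of a side of $Q$ parallel to some $\gamma_l$.

If $l\ne i$, then $f_T=\pm(|\gamma_l|/|\gamma_i|)\gamma_i$, and the term of $T$ vanishes. If $l=i$, then $T$ is a translate either of $Q$ or of the mirror image of $Q$ in $\R\gamma_i$. In the second case $t_T=\pm t_i^*$, and the term vanishes again. This case need not be considered when all copies are direct.

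What remains is
$$\nu\,(1-[\pm\gamma_i])\,(1-[\pm t_i])=0 ,$$
with fixed signs, where $\nu$ is a nonempty sum of elements $[x]$. By Lemma 2.2, one of $\gamma_i$ and $t_i$ is zero in $A$. \done

\stat{Lemma 3.4.}{Suppose that $\mathcal T$ is translative and invariant under a lattice $\Lambda$.
\begin{enumerate}
\item If a nonzero linear form $\xi$ is constant on a facet, and $t$ carries that facet to the opposite one, then $\xi(t)\in\xi(\Lambda_\Q)$.
\item If $n=3$ and $h,\gamma_i,t_i$ belong to a belt as in Section 2, then one of $h,\gamma_i,t_i$ lies in $\Lambda_\Q$.
\end{enumerate}}

\noindent{\bf Proof.} For the first assertion, pass to the torus in (3.2) and take the mass of each coset of $(\ker\xi+\Lambda)/\Lambda$. This gives $\nu\,(1-[\pm\xi(t)])=0$ in $\Z[\R/\xi(\Lambda_\Q)]$. For the second, differentiate (3.1) along $h$ and pass to the torus. This gives
$$\nu\,(1-[h])\,(1-[\pm\gamma_i])\,(1-[\pm t_i])=0\qquad\mbox{in }\Z[\E^3/\Lambda_\Q].$$
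In both cases $\nu$ is a nonempty sum of elements $[x]$, and Lemma 2.2 applies. \done

\sect{4. Two zonotopes and their multiple tilings}
Both tiles are sums of a hexagon and a fundamental parallelotope of $\Z^n$. We describe them first in coordinates, and choose the Euclidean metric afterwards. The coordinate vectors are denoted by $e_i$.

Let $c\in\{1,2\}$, and let $\sigma$ be a transcendental number with $\frac c{c+2}<\sigma<\frac c{c+1}$. Put
\begin{equation}\tag{4.1}
h_1=(1+\sigma,\,1-\sigma),\qquad h_2=(c-\sigma,\,\sigma),\qquad h_3=(\sigma,\,1-\sigma).
\end{equation}
All these coordinates are positive, and so are
$$\det(h_1,h_2)=(c+2)\sigma-c,\quad \det(h_2,h_3)=c-(c+1)\sigma,\quad \det(h_1,h_3)=1-\sigma .$$
Thus $h_1,h_2,h_3$ are the generators of a hexagon $H_c$, in this order. Since $h_1+h_2=(c+1,1)$ and $h_2+h_3=(c,1)$, Lemma 2.1 shows that $H_c+\Z^2$ is a tiling. The forms $x_1$, $x_2$ and $x_1+x_2$ map $H_c$ onto the intervals
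\begin{equation}\tag{4.2}
[0,\,c+1+\sigma],\qquad [0,\,2-\sigma],\qquad [0,\,c+3].
\end{equation}

For a compact convex set $K\subset\R^n$, let $N(K;x)$ be the number of points of $x+\Z^n$ in $K$. It is also the number of members of $K+\Z^n$ containing $x$. For $I\subset\{1,\dots,n\}$, let $\pi_I$ be the projection onto the coordinates in $I$.

\stat{Lemma 4.1.}{We have $N(K+[0,1]^n;x)=\sum_I N(\pi_IK;\pi_Ix)$, where the term with $I=\emptyset$ equals $1$.}

\noindent{\bf Proof.} Adding $[0,e_i]$ to $K$ lengthens by $1$ every nonempty section of $K$ by a line parallel to $e_i$. So each such line through a point of $x+\Z^n$ that meets $K$ contributes exactly one further point. The increase of $N(K;x)$ is therefore the corresponding count for the projection of $K$ along $e_i$. Apply this for $i=1,\dots,n$ in turn. \done

Let $\varphi$ be the indicator function of $(0,\sigma)+\Z$, and let $\psi(s)=\varphi(s+\sigma/2)$, which is an even function. For almost every $s$,
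\begin{equation}\tag{4.3}
N([0,c+1+\sigma];s)=c+1+\varphi(s),\qquad N([0,2-\sigma];s)=2-\varphi(-s).
\end{equation}

\hd{Definition 4.1.} Take $c=2$ and $D=H_2+[0,1]^2$. Identify $(x_1,x_2)$ with the complex number $x_1+x_2\zeta$, where $\zeta$ is the eighth root of unity with argument $45^\circ$. Then $D$ is a decagon in $\E^2$ with generators $e_1,h_1,h_2,h_3,e_2$, in this order.

\stat{Lemma 4.2.}{The decagon $D$ forms a direct $28$-fold congruent tiling.}

\noindent{\bf Proof.} By Lemma 4.1 and (4.3), the family $D+\Z^2$ covers almost every point exactly $7+\varphi(x_1)-\varphi(-x_2)$ times. After translating the family by $(-\sigma/2,\sigma/2)$, this number becomes $7+\psi(x_1)-\psi(x_2)$.

For $z=x_1+x_2\zeta$ we have $x_2=\sqrt2\,{\rm Im}\,z$ and $x_1=-\sqrt2\,{\rm Im}(\zeta^{-1}z)$. Put
$$\psi_j(z)=\psi\big(\sqrt2\,{\rm Im}(\zeta^{-j}z)\big).$$
The translated family, rotated by $\zeta^j$, covers $z$ exactly $7+\psi_{j+1}(z)-\psi_j(z)$ times. Since $\psi_4=\psi_0$, the four families with $j=0,1,2,3$ together cover almost every point $28$ times. Their union is locally finite, so it is a $28$-fold tiling. \done

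\hd{Remark 4.1.} The map exchanging $x_1$ and $x_2$ is a reflection that preserves $\Z^2$. The translated family and its image under this reflection form a periodic $14$-fold tiling. In $\E^3$ we can choose the metric so that the corresponding reflection does not preserve the lattice.

\hd{Definition 4.2.} Take $c=1$, and lift the vectors (4.1) to the plane $x_3=x_1+x_2$:
\begin{equation}\tag{4.4}
h_1=(1+\sigma,\,1-\sigma,\,2),\qquad h_2=(1-\sigma,\,\sigma,\,1),\qquad h_3=(\sigma,\,1-\sigma,\,1).
\end{equation}
Let $Z$ be the zonotope with generators $h_1,h_2,h_3,e_1,e_2,e_3$. Choose a positive definite symmetric matrix $G=(G_{ij})$ such that
\begin{equation}\tag{4.5}
G_{11}=G_{22},\qquad G_{11},G_{12},G_{13},G_{23},G_{33}\ \mbox{ are algebraically independent over }\Q(\sigma).
\end{equation}
We give $\R^3$ the metric with matrix $G^{-1}$. Thus the inner product of two linear forms $\alpha,\beta$ is $G(\alpha,\beta)=\sum G_{ij}\alpha_i\beta_j$.

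\medskip
The only three coplanar generators of $Z$ are $h_1,h_2,h_3$. So $Z$ has $2(1+9+3)=26$ facets.

\stat{Lemma 4.3.}{The zonotope $Z$ forms a $24$-fold congruent tiling.}

\noindent{\bf Proof.} Apply Lemma 4.1 to the lifted hexagon. The term with $|I|=3$ is zero almost everywhere. The three projections with $|I|=2$ are unimodular images of $H_1$, so each contributes $1$. The projections with $|I|=1$ are the intervals (4.2). Hence $Z+\Z^3$ covers almost every point exactly
$$3+(2+\varphi(x_1))+(2-\varphi(-x_2))+4+1$$
times. After a translation of the family, this number becomes $12+\psi(x_1)-\psi(x_2)$.

The linear forms $x_1$ and $x_2$ have equal norms, so there is a reflection that exchanges them. The reflected family covers almost every point $12+\psi(x_2)-\psi(x_1)$ times. The two families together form a $24$-fold tiling. \done

\sect{5. The periods of tilings by the decagon}
We use Definition 4.1. By (2.1), the translation vectors of the sides of $D$ parallel to $h_1,h_2,h_3$ are
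$$t_1=(1,2),\qquad t_2=(-2,1),\qquad t_3=(-4,0).$$

\stat{Lemma 5.1.}{Let $z_j\in\{h_j,t_j\}$ for $j=1,2,3$, and let $\sum\lambda_jz_j=0$ be a nontrivial rational relation. Then $z_j=t_j$ and $\lambda_j\ne0$ for every $j$.}

\noindent{\bf Proof.} Modulo $\Q^2$ we have $h_1\equiv-h_2\equiv h_3\equiv\sigma(1,-1)\not\equiv0$. The $t_j$ are rational and pairwise non-parallel.

If exactly one $z_j$ equals $h_j$, its coefficient must vanish, and then so do the other two. If exactly two do, they enter the relation through a multiple of
$$h_2+h_3=(2,1),\qquad h_3-h_1=(-1,0)\qquad\mbox{or}\qquad h_1+h_2=(3,1).$$
These vectors are not parallel to $t_1,t_2,t_3$ respectively, so the relation is trivial. If all three do, the relation is one between the independent vectors $h_1+h_2$ and $h_2+h_3$, so it is again trivial.

Thus $z_j=t_j$ for all $j$. No coefficient vanishes, since the $t_j$ are pairwise non-parallel. \done

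\stat{Lemma 5.2.}{If a direct multiple congruent tiling by $D$ contains a translate of $D$ and is invariant under a lattice $\Lambda$, then $\Lambda_\Q=\Q+\Q\zeta$.}

\noindent{\bf Proof.} Let $\mathbb K=\Q(\sqrt2,\sigma)$ and $\ell_j=|h_j|$. We have
$$|x_1+x_2\zeta|^2=(x_1+x_2)^2-(2-\sqrt2)x_1x_2 .$$
So $\ell_1^2,\ell_2^2,\ell_3^2$ are quadratic polynomials in $\sigma$ without real zeros, with minima at $0$, $1$ and $\frac12$ respectively. They are therefore irreducible and pairwise non-proportional. By Lemma 2.3, the numbers $1$, $\ell_j$ and $\ell_i\ell_j$ $(i<j)$ are linearly independent over $\mathbb K$.

The generators $e_1$ and $e_2$ have length $1$. By Lemmas 3.2 and 3.3, for each $j$ the space $\Lambda_\Q$ contains a vector $z_j+w_j$ with
$$z_j\in\{h_j,t_j\},\qquad w_j=\Big(a_{j}\ell_j+\sum_{i\ne j}a_{ji}\ell_i\ell_j\Big)\frac{h_j}{\ell_j^2},\qquad a_j,a_{ji}\in\Q .$$
Since $\Lambda_\Q$ has dimension two, there is a nontrivial rational relation $\sum\lambda_j(z_j+w_j)=0$.

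All of $z_j$ and $h_j/\ell_j^2$ have coordinates in $\mathbb K$, so we may compare coefficients. That of $\ell_j$ gives $\lambda_ja_j=0$. That of $\ell_i\ell_j$ gives
$$\lambda_ja_{ji}\frac{h_j}{\ell_j^2}+\lambda_ia_{ij}\frac{h_i}{\ell_i^2}=0 ,$$
and both terms vanish because $h_i$ and $h_j$ are not parallel. Thus $\lambda_jw_j=0$ for all $j$, and $\sum\lambda_jz_j=0$.

By Lemma 5.1 we get $z_j=t_j$ and $w_j=0$ for all $j$. So $\Lambda_\Q$ contains $t_1$ and $t_2$, which span $\Q+\Q\zeta$. \done

\sect{6. Projections of periodic tilings in $\E^3$}
We use Definition 4.2. Throughout this section $h$ is either $h_1$ or $h_3$, and $\pi$ is the projection along $h$. Since $h$ is not parallel to a rational vector, $\pi$ is injective on $\Q^3$.

The belt of $h$ has eight facets. In the notation of Section 2, we may take
$$\gamma_1=e_1,\qquad\gamma_2=-e_3,\qquad\gamma_3=e_2,\qquad
\gamma_4=\begin{cases}h_2+h_3=(1,1,2)&\mbox{if }h=h_1,\\ -h_1-h_2=(-2,-1,-3)&\mbox{if }h=h_3.\end{cases}$$
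To check the order, note that $\gamma_4$ is congruent modulo $\R h$ to $\sigma(e_2-e_1)$ in the first case and to $(2-3\sigma)(e_2-e_1)$ in the second. Both factors are positive, as are the coordinates of $h$. Hence $\det(h,\gamma_i,\gamma_l)>0$ whenever $i<l$.

Let $t_1,\dots,t_4$ be given by (2.1). All the vectors $\gamma_i$ and $t_i$ are integral.

\stat{Lemma 6.1.}{Let $z_i\in\{\gamma_i,t_i\}$ for $i=1,\dots,4$. Then any three of $z_1,\dots,z_4$ are linearly independent.}

\noindent{\bf Proof.} Up to a factor, the only linear relation among the $\gamma_i$ is $\sum r_i\gamma_i=0$, where
$$r=(1,-2,1,-1)\ \mbox{ if }h=h_1,\qquad r=(2,-3,1,1)\ \mbox{ if }h=h_3 .$$
Treat the $\gamma_i$ for a moment as a formal basis of $\Q^4$, with coordinates $y_i$. We show that three of the $z_i$ span a hyperplane of $\Q^4$ which does not contain $r$.

If at least two of the three are of the form $\gamma_i$, then by (2.1) they span a coordinate hyperplane. It does not contain $r$, since all $r_i$ are nonzero.

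Suppose that exactly one of the three is of this form, say $\gamma_d$, and let $a<b<b'$ be the other three indices. Modulo $\gamma_d$, the two remaining vectors are two of $(0,1,1)$, $(-1,0,1)$, $(-1,-1,0)$. So the span is the hyperplane
$$y_a-y_b+y_{b'}=0 .$$
The vectors $t_a,t_b,t_{b'}$ span the same hyperplane, because $t_a-t_b+t_{b'}=\pm\gamma_d$. This covers the last case. Finally, the four values of $r_a-r_b+r_{b'}$ are $4,2,-1,-4$ for $h=h_1$ and $6,6,2,-3$ for $h=h_3$. None of them is zero. \done

Fix a basis $\alpha,\beta$ of the linear forms vanishing on $h$, with coefficients in $\Q(\sigma)$. We use $\alpha,\beta$ as coordinates in the plane of projection. The next lemma says that the constraint $G_{11}=G_{22}$ is invisible in this plane.

\stat{Lemma 6.2.}{The numbers $G(\alpha,\alpha)$, $G(\alpha,\beta)$, $G(\beta,\beta)$ are algebraically independent over $\Q(\sigma)$. Moreover, $|h|$ is not a rational combination of the lengths of the other generators of $Z$.}

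\noindent{\bf Proof.} The three numbers are linear forms in the five parameters (4.5), with coefficients in $\Q(\sigma)$. It suffices to show that these forms are linearly independent. A dependence would make a nonzero quadratic form in $\alpha,\beta$ equal to a multiple of $x_1^2-x_2^2$. But the kernel of the former contains $h$, while the kernel of $x_1^2-x_2^2$ is $\R e_3$. This proves the first assertion.

For a generator $g$ we have $|g|^2=p_g/\det G$, where $p_g=g^{\sf T}{\rm adj}(G)\,g$ is a polynomial in the five parameters. Up to a nonzero factor in $\Q(\sigma)$,
$$p_h=G(\alpha,\alpha)G(\beta,\beta)-G(\alpha,\beta)^2 .$$
By the first assertion, $p_h$ is irreducible.

Let $g\neq h$ be another generator. Choose a plane through $h$ that contains neither $g$ nor $e_3$. It has a basis of the form $v=(1,1,*)$, $w=(1,-1,*)$. The matrix $vv^{\sf T}+ww^{\sf T}$ has equal first and second diagonal entries, so it is a point of the parameter space. At this point $p_g$ takes the value $\det(v,w,g)^2\ne0$, while $p_h$ vanishes. Hence $p_h$ does not divide $p_g$.

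By Lemma 2.3, $\sqrt{p_h}$ does not lie in the field generated by $\sigma$, the five parameters and the other $\sqrt{p_g}$. The second assertion follows. \done

\stat{Lemma 6.3.}{If a multiple congruent tiling by $Z$ contains a translate of $Z$ and is invariant under a lattice $\Lambda$, then $\pi(\Lambda_\Q)=\pi(\Q^3)$.}

\noindent{\bf Proof.} We write a bar for the image of a vector under $\pi$. Let $\mathbb K$ be the field generated over $\Q(\sigma)$ by the three numbers in Lemma 6.2. Put
$$\xi_i=\det(h,\gamma_i,\cdot\,),\qquad q_i=G(\xi_i,\xi_i).$$
The $\xi_i$ are pairwise non-proportional combinations of $\alpha$ and $\beta$. So $q_1,\dots,q_4$ are pairwise non-proportional linear polynomials in the three generators of $\mathbb K$.

The norm of $\xi_i$ is a constant multiple of $|\bar\gamma_i|$, with the same constant for all $i$. Therefore
$$\frac{|\bar\gamma_l|}{|\bar\gamma_i|}=\frac{\sqrt{q_iq_l}}{q_i}.$$
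The mirror image of $\bar t_i$ in the line $\R\bar\gamma_i$ is
\begin{equation}\tag{6.1}
\bar t_i^{\,*}=\bar t_i-\frac{2\xi_i(t_i)}{q_i}\,\big(G(\xi_i,\alpha),\,G(\xi_i,\beta)\big),
\end{equation}
written in the coordinates $\alpha,\beta$. In particular, its coordinates lie in $\mathbb K$.

By Lemma 6.2, we may apply Lemmas 3.2 and 3.3 to the octagon $\pi Z$. For each $i$ they give a vector $\bar z_i+w_i\in\pi(\Lambda_\Q)$ with
$$z_i\in\{\gamma_i,t_i\},\qquad w_i=b_i\bar t_i^{\,*}+\sum_{l\ne i}a_{il}\frac{\sqrt{q_iq_l}}{q_i}\,\bar\gamma_i,\qquad a_{il},b_i\in\Q .$$
The space $\pi(\Lambda_\Q)$ has dimension at most three over $\Q$. So there is a nontrivial rational relation
\begin{equation}\tag{6.2}
\sum_{i=1}^4\lambda_i(\bar z_i+w_i)=0 .
\end{equation}

\hd{Step 1.} By Lemma 2.3, the number $1$ and the six numbers $\sqrt{q_iq_l}$ are linearly independent over $\mathbb K$. The coefficient of $\sqrt{q_iq_l}$ in (6.2) is
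$$\lambda_ia_{il}\frac{\bar\gamma_i}{q_i}+\lambda_la_{li}\frac{\bar\gamma_l}{q_l}.$$
It must vanish, and $\bar\gamma_i,\bar\gamma_l$ are not parallel. Hence $\lambda_ia_{il}=0$ for all $i\ne l$.

\hd{Step 2.} We are left with $\sum\lambda_i(\bar z_i+b_i\bar t_i^{\,*})=0$, which is an identity of rational functions over $\Q(\sigma)$. We have $\xi_i(t_i)\ne0$. The linear polynomials $G(\xi_i,\alpha)$ and $G(\xi_i,\beta)$ are linearly independent, so they are not both divisible by $q_i$. By (6.1), $\bar t_i^{\,*}$ has a pole along $q_i=0$, and no other term has a pole there. Hence $\lambda_ib_i=0$ for all $i$.

\hd{Step 3.} Now $\lambda_iw_i=0$ for every $i$, and $\sum\lambda_i\bar z_i=0$. Since $\pi$ is injective on $\Q^3$, we get $\sum\lambda_iz_i=0$. By Lemma 6.1, all $\lambda_i$ are nonzero. So every $w_i$ is zero, and $\pi(\Lambda_\Q)$ contains $\bar z_1,\dots,\bar z_4$. These vectors span $\pi(\Q^3)$, which has dimension three over $\Q$. The lemma follows. \done

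\stat{Lemma 6.4.}{Under the hypotheses of Lemma 6.3, we have $\Lambda\subset\Q(\sigma)^3$.}

\noindent{\bf Proof.} Let $x\in\Lambda$. Lemma 6.3, applied to $h_1$ and to $h_3$, gives
$$x=y+ah_1=y'+bh_3$$
with $y,y'\in\Q^3$ and $a,b\in\R$. The vectors $h_1$ and $h_3$ are linearly independent and have coordinates in $\Q(\sigma)$. So the equation $ah_1-bh_3=y'-y$ forces $a,b\in\Q(\sigma)$. \done

\stat{Lemma 6.5.}{If the matrix of a linear isometry $\rho$ has entries in $\Q(\sigma)$, then $\rho=\pm1$.}

\noindent{\bf Proof.} We have $\rho G\rho^{\sf T}=G$. By (4.5), the same equation holds for every symmetric matrix whose first two diagonal entries are equal. Applying it to $vv^{\sf T}$, we find $\rho v=\pm v$ for all $v$ in the planes $x_1=x_2$ and $x_1=-x_2$. So $\rho$ acts as $1$ or $-1$ on each of these planes. Both planes contain $e_3$, so the two signs agree. \done

\sect{7. Proofs of Theorems 1.1 and 1.2}
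{\bf Proof of Theorem 1.1.} By Lemma 4.3, $Z$ forms a $24$-fold congruent tiling. Suppose that some multiple congruent tiling $\mathcal T$ by $Z$ is invariant under a lattice $\Lambda$. After applying an isometry, we may assume that $Z\in\mathcal T$.

Let $\rho Z+x$ be any tile, where $\rho$ is a linear isometry. Lemma 6.4, applied to $\mathcal T$ and to $\rho^{-1}\mathcal T$, shows that both $\Lambda$ and $\rho^{-1}\Lambda$ lie in $\Q(\sigma)^3$. So the matrix of $\rho$ has entries in $\Q(\sigma)$, and $\rho=\pm1$ by Lemma 6.5. Since $Z$ is centrally symmetric, $\mathcal T$ is translative.

Take $h=h_1$. By Lemma 6.3, $\pi(\Lambda_\Q)$ has dimension three over $\Q$, and so $h\notin\Lambda_\Q$. By Lemma 3.4(2), for each $i$ one of $\gamma_i$ and $t_i$ lies in $\Lambda_\Q$. Lemma 6.1 now gives $\Lambda_\Q=\Q^3$.

The form $x_1$ is constant on the two facets of $Z$ generated by $e_2$ and $e_3$. By (4.2), its values on them differ by $3+\sigma$. This number is irrational, which contradicts Lemma 3.4(1). Theorem 1.1 is proved. \done

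\noindent{\bf Proof of Theorem 1.2.} By Lemma 4.2, $D$ forms a direct $28$-fold congruent tiling. Suppose that some direct multiple congruent tiling $\mathcal T$ by $D$ is invariant under a lattice $\Lambda$. We may assume that $D\in\mathcal T$.

Let $\rho D+x$ be any tile, where $\rho$ is a complex number of modulus one. By Lemma 5.2, both $\Lambda_\Q$ and $\rho^{-1}\Lambda_\Q$ equal $\Q+\Q\zeta$. Thus $\rho=a+b\zeta$ with $a,b\in\Q$, and
$$\rho\zeta=a\zeta+b\zeta^2\in\Q+\Q\zeta .$$
Since $\zeta$ has degree four over $\Q$, we get $b=0$, and so $\rho=\pm1$. Hence $\mathcal T$ is translative.

The form $x_2$ is constant on the two sides of $D$ parallel to $e_1$. By (4.2), its values on them differ by $3-\sigma$. But $x_2(\Lambda_\Q)=\Q$, which contradicts Lemma 3.4(1). Theorem 1.2 is proved. \done

\begin{thebibliography}{99}

\bibitem{bolle} U. Bolle, On multiple tiles in $E^2$, {\it Intuitive Geometry}, Colloq. Math. Soc. J. Bolyai {\bf 63} (1994), 39--43.

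\bibitem{danzer} L. Danzer, A family of 3D-spacefillers not permitting any periodic or quasiperiodic tiling, {\it Aperiodic '94}, World Scientific, 1995, 11--17.

\bibitem{dehn} M. Dehn, \"Uber Zerlegung von Rechtecken in Rechtecke, {\it Math. Ann.} {\bf 57} (1903), 314--332.

\bibitem{fedorov} E. S. Fedorov, Elements of the study of figures, {\it Zap. Mineral. Obshch.} {\bf 21} (1885), 1--279.

\bibitem{gkrs} N. Gravin, M. N. Kolountzakis, S. Robins and D. Shiryaev, Structure results for multiple tilings in 3D, {\it Discrete Comput. Geom.} {\bf 50} (2013), 1033--1050.

\bibitem{grs} N. Gravin, S. Robins and D. Shiryaev, Translational tilings by a polytope, with multiplicity, {\it Combinatorica} {\bf 32} (2012), 629--649.

\bibitem{gt} R. Greenfeld and T. Tao, A counterexample to the periodic tiling conjecture, {\it Ann. of Math.} {\bf 200} (2024), 301--363.

\bibitem{hsyz} M. Han, K. Sriamorn, Q. Yang and C. Zong, Characterization of the three-dimensional fivefold translative tiles, arXiv:2307.07824.

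\bibitem{hilbert} D. Hilbert, Mathematische Probleme, {\it G\"ottinger Nachrichten} (1900), 253--297.

\bibitem{kershner} R. B. Kershner, On paving the plane, {\it Amer. Math. Monthly} {\bf 75} (1968), 839--844.

\bibitem{kolo} M. N. Kolountzakis, On the structure of multiple translational tilings by polygonal regions, {\it Discrete Comput. Geom.} {\bf 23} (2000), 537--553.

\bibitem{lang} S. Lang, {\it Algebra}, revised third edition, Springer, 2002.

\bibitem{liu} B. Liu, Periodic structure of translational multi-tilings in the plane, arXiv:1809.03440.

\bibitem{mcmullen} P. McMullen, Convex bodies which tile space by translation, {\it Mathematika} {\bf 27} (1980), 113--121.

\bibitem{openai} OpenAI, A translational tile with no fully periodic tiling in dimension three, preprint, 2026, github.com/openai/math.

\bibitem{rao} M. Rao, Exhaustive search of convex pentagons which tile the plane, arXiv:1708.00274.

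\bibitem{reinhardt} K. Reinhardt, Zur Zerlegung der euklidischen R\"aume in kongruente Polytope, {\it Sitzungsber. Preuss. Akad. Wiss.} (1928), 150--155.

\bibitem{hat} D. Smith, J. S. Myers, C. S. Kaplan and C. Goodman-Strauss, An aperiodic monotile, {\it Combinatorial Theory} {\bf 4} (2024), no. 1.

\bibitem{venkov} B. A. Venkov, On a class of Euclidean polytopes, {\it Vestnik Leningrad. Univ.} {\bf 9} (1954), 11--31.

\bibitem{yang} Q. Yang, On multiple translative tiling in the plane, arXiv:1809.04272.

\bibitem{yz} Q. Yang and C. Zong, Multiple translative tilings in Euclidean spaces, arXiv:1711.02514.

\bibitem{zong} C. Zong, Can you pave the plane nicely with identical tiles, arXiv:1803.06610.

\end{thebibliography}

\end{document}
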